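\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\bvec}[1]{\pmb{#1}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Q}{\mathcal{Q}}

\title{The Directed Local Lemma is About More Than Supermodularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Achlioptas and Zampetakis showed that Shearer's criterion, the optimal form of the Lov\'asz local lemma (LLL), is a theorem about supermodular functions. Hence, on an undirected dependency graph, events, subspaces, and supermodular functions all have the same threshold. The LLL itself only needs a directed graph. We study what becomes of their theorem in that generality.

We first extend it to digraphs, replacing the reciprocal of the independent set polynomial by a sum over heaps. The resulting criterion is exact on large oriented lattices. We then show that on digraphs one can do better than supermodularity allows. If the out-degrees are at most $d$ and there are no short directed cycles, the threshold for events tends to $1-2^{-1/d}\sim(\ln 2)/d$ as the girth grows, whereas for subspaces and supermodular functions it is $(1+o(1))/(ed)$ at every girth. The gain comes from a new local lemma for functions that are supermodular of higher order. On a single digraph, the classical and quantum thresholds can differ by a factor of order $d$, which is the largest order possible.
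\end{abstract}

\section{Introduction}

Let $F_1,\ldots,F_n$ be bad events with $\mu(F_i)=p_i$, and let $f(S)=\mu(\bigcap_{i\in S}\overline{F_i})$ be their \emph{avoidance function}. A local lemma concludes that $f([n])>0$ from limited dependence. Let $D$ be a loopless digraph on $[n]$, write $\Gamma_i$ for the set of out-neighbors of $i$, and put $\Gamma_i^+=\Gamma_i\cup\{i\}$. Then $D$ is a \emph{dependency digraph} if each $F_i$ is mutually independent of the events indexed outside $\Gamma_i^+$. We view a graph as a digraph in which every arc comes with its reverse. The \emph{girth} of a digraph is the length of its shortest directed cycle.

\paragraph{The Lov\'asz Local Lemma.}
The LLL~\cite{EL}, in its usual general form~\cite[Lemma 5.1.1]{AS}, applies to every dependency digraph. It gives $f([n])>0$ if there are $r_i\in[0,1)$ with $p_i\le r_i\prod_{j\in\Gamma_i}(1-r_j)$. For out-degree $d$ this allows probabilities up to $d^d/(d+1)^{d+1}\sim 1/(ed)$.

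\paragraph{Shearer's Criterion.}
For a graph $G$, let $Z_G(-\bvec p;S)=\sum_I\prod_{i\in I}(-p_i)$, summed over the independent sets $I\subseteq S$. Shearer~\cite{Shearer} proved that avoidance is guaranteed exactly when all these sums are positive, and deduced that the constant $1/e$ is optimal.

\paragraph{Supermodular Functions.}
Achlioptas and Zampetakis~\cite{AZ} proved that, under Shearer's condition, the bound $f(S)\ge f(\emptyset)Z_G(-\bvec p;S)$ holds for every nonnegative supermodular $f$ that factorizes according to $\bvec p,G$ (Definition~\ref{def:fac}). This contains the quantum local lemmata of~\cite{AKS,SMLM} for graphs, where $f$ is the relative dimension of an intersection of subspaces. They also introduced a hierarchy of local lemmata based on walks. Convergence of such a hierarchy to Shearer's threshold was proved by Achlioptas, Kritharidis, and Zampetakis~\cite{AKZ}.

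\paragraph{One-way Dependence.}
These exact results all require a symmetric dependency relation. Scott and Sokal~\cite{SS} asked whether the problem for digraphs is related to any combinatorial polynomial, and the lack of a directed Shearer condition is noted again in~\cite{AIK}. McInnis~\cite[Section 6.3]{McI} discusses obstacles caused by odd directed cycles. A directed notion of dependence in the variable setting is studied in~\cite{KLP}.

\subsection{Our Contribution}

Our first result, Theorem~\ref{thm:heaps}, removes the symmetry assumption from the supermodular theorem of~\cite{AZ}. On graphs it reduces to that theorem. On large oriented lattices it is again matched by probability measures, and it identifies the threshold with the singularity of directed animals.

One would then like to conclude, as for graphs, that supermodularity accounts for every local lemma. We show that it does not, and determine by how much it can fail.
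\begin{itemize}
\item Theorem~\ref{thm:local} is a new local lemma for digraphs of large girth. In its simplest form it only asks that $\prod_{j\in\Gamma_i}(1-p_j)$ be bounded away from $1/2$ from above. The girth required depends neither on $n$ nor on the degrees, and the constant $1/2$ is optimal. For large degrees this improves on the LLL by the factor $e\ln 2>1.88$.
\item Theorem~\ref{thm:gap} shows that no such improvement exists for subspaces, even under exact independence. It gives digraphs of out-degree $d$ and arbitrarily large girth on which subspaces fail at about $1/(ed)$, while events of probability $1/5$ can always be avoided.
\end{itemize}
We do not obtain an exact criterion for every individual digraph. In particular, the threshold for events at a fixed small girth is not determined here.

\section{Statement of Results}

Throughout, $f:2^{[n]}\to\mathbb{R}_{\ge0}$ and $f(\emptyset)>0$. We write $S+i$ and $S-i$ for adding and removing an element, $q_i=1-p_i$, and $\lambda_i=p_i/q_i$.

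\begin{definition}\label{def:fac}
Following~\cite{AZ}, $f$ \emph{factorizes according to $\bvec p,D$} if $f(S+i)\ge q_if(S)$ whenever $S\cap\Gamma_i^+=\emptyset$. It factorizes \emph{exactly} if equality always holds.
\end{definition}

For avoidance functions, exact factorization says that $D$ is a dependency digraph, while factorization is the weaker, lopsided, hypothesis. For subspaces, exact factorization is the $R$-independence of~\cite{AKS}.

\begin{definition}
The function $f$ is \emph{$k$-monotone} if $\sum_{B\subseteq P}(-1)^{|B|}f(S\cup B)\ge0$ for all disjoint $P,S$ with $|P|\le k$.
\end{definition}

This notion goes back to Choquet's capacities~\cite{Choquet}. A function is $2$-monotone if it is nonnegative, decreasing, and supermodular. Relative dimension is $2$-monotone~\cite{AZ}, and avoidance functions are $k$-monotone for all $k$.

\subsection{Supermodular Functions on Digraphs}

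An arc is \emph{two-way} if its reverse is present, and \emph{one-way} otherwise. A digraph is \emph{layered} if none of its directed cycles contains a one-way arc. Graphs and acyclic digraphs are layered. Digraphs may be infinite, but their out-degrees are finite.

\begin{definition}
Identify two finite words on the vertices of $D$ if they differ by swaps of consecutive letters that are not joined by a two-way arc. A \emph{heap} is an equivalence class whose letters induce a layered subdigraph. A letter $i$ is a \emph{source} of a heap if some word in the class starts with $i$, and no letter of the heap sends a one-way arc to $i$. The weight of a heap $i_1\cdots i_s$ is $p_{i_1}\cdots p_{i_s}$. We let $H_D(U)\in[1,\infty]$ be the total weight of the heaps, including the empty one, whose sources all lie in $U$.
\end{definition}

For graphs these are the heaps of Cartier and Foata~\cite{CF} and Viennot~\cite{Viennot}. Sums of this kind were used for Shearer's criterion by Kolipaka and Szegedy~\cite{KS}.

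\begin{definition}
An \emph{unfolding} of $D$ is a layered digraph $\widetilde D$ with a map $\pi$ from its vertices onto $[n]$ such that $\pi(\Gamma_i)\supseteq\Gamma_{\pi(i)}$ for every vertex $i$ of $\widetilde D$. We give $i$ the weight $p_{\pi(i)}$.
\end{definition}

\begin{theorem}\label{thm:heaps}
Let $D$ be a digraph on $[n]$ and let $\bvec p\in[0,1)^n$.
\begin{itemize}
\item[(i)] Let $f$ be supermodular and factorize according to $\bvec p,D$. Let $\widetilde D$ be an unfolding of $D$, and $U$ a finite set of its vertices with $H_{\widetilde D}(U)<\infty$. Then, for every $S\subseteq[n]$,
\[
f(S)\ \ge\ f(S\setminus\pi(U))\,/\,H_{\widetilde D}(U)\enspace.
\]
In particular, $f>0$ everywhere if $H_{\widetilde D}$ is finite on singletons.
\item[(ii)] If $\epsilon>0$ and $H_D(\{i\})>1+1/\epsilon$ for every $i\in[n]$, then some avoidance function factorizes according to $(1+\epsilon)\bvec p,D$ and vanishes at $[n]$.
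\end{itemize}
\end{theorem}

A graph is its own unfolding, and under Shearer's condition $H_{G[S]}(S)=1/Z_G(-\bvec p;S)$~\cite{CF,KS}. So part~(i), applied to $G[S]$, is the bound of~\cite{AZ}. The two parts also match on homogeneous digraphs that are layered only locally. Say that $D_N$ \emph{converges} to a vertex-transitive $\widetilde D$ if, for each $t$ and all large $N$, the vertices reachable in at most $t$ steps from any vertex of $D_N$ induce the same rooted digraph as in $\widetilde D$.

\begin{corollary}\label{cor:exact}
Let the finite digraphs $D_N$ converge to a vertex-transitive digraph $\widetilde D$ that is an unfolding of each of them. Give all vertices weight $p$, and let $p_c$ be the radius of convergence of $H_{\widetilde D}(\{i\})$ as a series in $p$. If $p<p_c$, every supermodular function that factorizes according to $p,D_N$ is positive. If $p_c<p<1$ and $N$ is large, this fails, even for avoidance functions.
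\end{corollary}

\begin{proof}
The first claim is part~(i). For the second, choose $\epsilon>0$ with $p/(1+\epsilon)>p_c$. At this weight, finitely many heaps of $\widetilde D$ with no source other than $i$ already have total weight above $1+1/\epsilon$. For large $N$ they appear at every vertex of $D_N$, so part~(ii) applies.
\end{proof}

\begin{corollary}\label{cor:odds}
Let $f$ be supermodular and factorize according to $\bvec p,D$. Then $f>0$ if there are $x_i\ge1$ with
\begin{equation}\label{eq:product}
\sum_{B\subseteq\Gamma_i}\ \prod_{j\in B}\lambda_j\ \prod_{j\in B}x_j\ \le\ x_i\qquad\text{for all }i\in[n]\enspace.
\end{equation}
In particular, $p_i\le1/(ed+1)$ suffices when all out-degrees are at most $d$.
\end{corollary}

\begin{proof}
Unfold $D$ into the forest of its directed walks. A nonempty heap with only source $w$ is a finite subtree rooted at $w$, with a positive multiplicity on each vertex. Summing over multiplicities turns $p_j$ into $\lambda_j$. By induction on the depth of the subtree, $H(\{w\})\le1+\lambda_ix_i$ when $w$ ends at $i$. For the last claim take $x_i=e$.
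\end{proof}

\subsection{A Local Lemma Beyond Supermodularity}

With higher-order monotonicity, we may drop the empty set from~\eqref{eq:product} and replace the product of the $x_j$ by their maximum.

\begin{theorem}\label{thm:local}
For all $\delta,\epsilon\in(0,1)$ and $K\ge1$ there is $g$ with the following property. Let $D$ have girth at least $g$, let $\bvec p\in(0,1/2]^n$, and suppose that there are $x_i\in[1,K]$ with
\begin{equation}\label{eq:max}
\sum_{\emptyset\ne B\subseteq\Gamma_i}\ \prod_{j\in B}\lambda_j\ \max_{j\in B}x_j\ \le\ (1-\delta)\,x_i\qquad\text{for all }i\in[n]\enspace.
\end{equation}
If $f$ is $g$-monotone and factorizes exactly according to $\bvec p,D$, then $f>0$ and, for all $S$ and $v\notin S$,
\[
1-(1+\epsilon)p_v\ \le\ \frac{f(S+v)}{f(S)}\ \le\ 1-(1-\epsilon)p_v\enspace.
\]
\end{theorem}

When all $x_i=1$, condition~\eqref{eq:max} reads $\prod_{j\in\Gamma_i}(1-p_j)\ge1/(2-\delta)$. This is best possible.

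\begin{corollary}\label{cor:ln2}
Let $\theta(d,g)$ be the supremum of all $p$ such that events of probability at most $p$, having a dependency digraph of out-degree at most $d$ and girth at least $g$, are always avoided with positive probability. For every $\gamma\in(0,1)$ and all $g\ge g_0(\gamma)$,
\[
(1-\gamma)\left(1-2^{-1/d}\right)\ \le\ \theta(d,g)\ \le\ 1-2^{-1/d}\qquad\text{for all }d\ge1\enspace.
\]
\end{corollary}

\begin{proof}
If $p\le(1-\gamma)(1-2^{-1/d})$, then $(1-p)^d\ge2^{\gamma-1}$ by concavity of the logarithm. Discard null events and apply Theorem~\ref{thm:local} with $K=1$.

For the upper bound we blow up the standard parity example. Arrange $g$ groups of $d$ vertices in a circle, with all arcs from each group to the next. Start from independent events with $(1-p)^d=1/2$. Each group then determines a fair bit, namely whether one of its events occurs. Condition on the sum of the bits being odd. Now some event always occurs. The joint law of any $g-1$ groups is unchanged, so the digraph is a dependency digraph.
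\end{proof}

\subsection{Quantum Local Lemmata}

\begin{theorem}\label{thm:gap}
Let $d\ge4$ and let $p$ be rational with $\frac1{e(d-3)}<p<1$. For every sufficiently large $g$ there is a digraph $D$ of girth $g$ and out-degree at most $d$ such that:
\begin{itemize}
\item[(i)] There are subspaces $V_1,\ldots,V_n$ of a finite-dimensional complex space $V$ such that $\bigcap_iV_i=\{0\}$ and $f(S)=\dim(\bigcap_{i\in S}V_i)/\dim V$ factorizes exactly according to $p,D$.
\item[(ii)] Any events of probability at most $1/5$ with dependency digraph $D$ are avoided with positive probability.
\end{itemize}
\end{theorem}

Together with Corollary~\ref{cor:odds}, this places the analogue of $\theta(d,g)$, both for subspaces and for supermodular functions, between $1/(ed+1)$ and $1/(e(d-3))$ for every $g$. So $2$-monotonicity does not suffice in Theorem~\ref{thm:local}. Corollary~\ref{cor:odds} also shows that, on any digraph of out-degree $d$, the uniform threshold for events is at most $ed+1$ times that for subspaces. Thus the gap in Theorem~\ref{thm:gap} has optimal order.

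\section{Proof of Theorem~\ref{thm:heaps}}

Let $H_s(U)$ be the contribution to $H(U)$ of the heaps with $s$ letters.

\begin{lemma}\label{lem:heaps}
In any digraph, every nonempty heap has a source, and for $i\in U$ and $s\ge1$,
\begin{equation}\label{eq:rec}
H_s(U)\le H_s(U-i)+p_iH_{s-1}(U\cup\Gamma_i)\enspace.
\end{equation}
If the digraph is layered, every finite nonempty $U$ contains an $i$ for which~\eqref{eq:rec} is an equality for all $s$.
\end{lemma}

\begin{proof}
In the digraph induced by the letters of a nonempty heap, take a strong component that no arc enters. All arcs inside it are two-way. Its first letter in any word of the heap is therefore a source.

A heap with source $i$ can be written as $i\alpha$, where $\alpha$ is a heap. The heap $\alpha$ is unique, since deleting the first $i$ respects equivalence. Moreover,
\begin{equation}\label{eq:sources}
\text{the sources of $i\alpha$ are $i$ and the sources of $\alpha$ outside $\Gamma_i^+$}\enspace.
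\end{equation}
Splitting heaps according to whether $i$ is a source gives~\eqref{eq:rec}. By induction on length,~\eqref{eq:sources} also shows that every letter of a heap is reachable from a source.

Now let the digraph be layered. Choose $i\in U$ that reaches every vertex of $U$ from which it is reachable. Let $\alpha$ have its sources in $U\cup\Gamma_i$. Each letter $j$ of $\alpha$ is reachable from some $u\in U$. If $j\to i$ is an arc, then $u$ reaches $i$, so $i$ reaches $u$ and $j$. The arc then lies on a cycle, so it is two-way. Hence $i$ is a source of $i\alpha$, and~\eqref{eq:sources} gives equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heaps}]
(i) The function $T\mapsto f(T\cap S)$ satisfies the same hypotheses as $f$, so we may take $S=[n]$. As in~\cite{AZ}, supermodularity and factorization give, for $j\notin T$,
\begin{equation}\label{eq:onestep}
f(T)-f(T+j)\le f(T\setminus\Gamma_j)-f((T\setminus\Gamma_j)+j)\le p_jf(T\setminus\Gamma_j)\enspace.
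\end{equation}
For finite sets $U$ in $\widetilde D$, let $h(U)=\max\{f([n]\setminus A):A\subseteq\pi(U)\}$. Then, for $i\in U$,
\begin{equation}\label{eq:h}
h(U)\le h(U-i)+p_ih(U\cup\Gamma_i)\enspace.
\end{equation}
This is clear if a maximizing set $A$ omits $\pi(i)$. Otherwise it follows from~\eqref{eq:onestep} with $j=\pi(i)$ and $T=[n]\setminus A$.

We claim that for all $t\ge0$ and all finite $U$,
\[
h(U)\le f([n])\sum_{s<t}H_s(U)+(\max f)\,H_t(U)\enspace.
\]
This holds for $t=0$ and for $U=\emptyset$. The other cases follow by induction on $t$ and then on $|U|$, applying~\eqref{eq:h} at the vertex for which~\eqref{eq:rec} is an equality. If $H(U)<\infty$, then $H_t(U)\to0$, and part~(i) follows.\smallskip

(ii) Choose $t$ so that $H'=\sum_{s\le t}H_s$ satisfies $H'(\{i\})\ge1+1/\epsilon$ for all $i$. Pick a \emph{nonempty} heap of $D$ with at most $t$ letters, with probability proportional to its weight. Let $F_i$ be the event that $i$ is a source. Then $f([n]\setminus U)$ is proportional to $H'(U)-1$, and $f([n])=0$. If $U\supseteq\Gamma_i^+$, then~\eqref{eq:rec} and $H'(U)\ge1+1/\epsilon$ give
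\[
H'(U)-H'(U-i)\le p_iH'(U)\le(1+\epsilon)p_i\,(H'(U)-1)\enspace.
\]
This is the required factorization.
\end{proof}

\section{Proof of Theorem~\ref{thm:local}}

We expand the correlation between one event and the avoidance of others as a sum over directed paths. The expansion telescopes over ordered neighbors, as in~\cite{SS,Weitz}. The difference is that each step contributes a nonnegative factor of conditional mean one, so the side branches never need to be expanded.

Choose $t\ge1$ so large that $\epsilon_0=1/(2K(t+2))$ satisfies $\epsilon_0\le\epsilon$ and $K(1+K)(1-\delta)^t\le\epsilon_0/6$. Put
\[
\eta=\frac{\delta\epsilon_0}{24K(1+K)^2}\enspace,
\]
and let $g>2Kt/\eta$. In particular $g>t+4$. By~\eqref{eq:max}, for all $i$,
\begin{equation}\label{eq:mass}
\prod_{j\in\Gamma_i}(1+\lambda_j)\le1+K\qquad\text{and}\qquad\sum_{j\in\Gamma_i}\lambda_j\le K\enspace.
\end{equation}
Write $c\leadsto b$ if $D$ has a directed walk from $c$ to $b$ of length between $1$ and $t$.

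\begin{lemma}\label{lem:order}
Every $J\subseteq\Gamma_i$ has a linear order in which $\sum_{b<c,\ c\leadsto b}\lambda_b\le\eta$ for every $c\in J$.
\end{lemma}

\begin{proof}
It suffices to find, in each nonempty $J$, a vertex $c$ with $\sum_{b\in J,\ c\leadsto b}\lambda_b\le\eta$, since we can place it last and repeat. Suppose that all these sums are at least $\eta'>\eta$. In the digraph $(J,\leadsto)$, replace each vertex $b$ by $\lceil N\lambda_b\rceil$ copies. The result has at most $NK+|J|$ vertices and minimum out-degree at least $N\eta'$.

Chv\'atal and Szemer\'edi~\cite{CS} proved that a digraph with $m$ vertices and minimum out-degree $r\ge1$ has a directed cycle of length at most $2m/(r+1)$. For large $N$ we get a cycle of length at most $2K/\eta$. It yields a closed walk in $D$ of length at most $2Kt/\eta<g$, a contradiction.
\end{proof}

\paragraph{Notation.}
For $X\in\{0,1\}^n$ let $\bar X_S=\prod_{j\in S}(1-X_j)$. Let $\Ex$ be the linear functional on functions of $X$ with $\Ex[\bar X_S]=f(S)$ for all $S$. For events, $\Ex$ is expectation and $X_j$ is the indicator of $F_j$. Put
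\[
\hat X_j=X_j/p_j,\qquad Y_S=\bar X_S\prod_{j\in S}(1+\lambda_j),\qquad \varphi(S)=\Ex[Y_S]\enspace.
\]
The functions $\bar X_S$ with $S\cap\Gamma_j^+=\emptyset$ span the functions that involve no variable of $\Gamma_j^+$. Exact factorization therefore means that
\begin{equation}\label{eq:avg}
\Ex[\hat X_j\psi]=\Ex[\psi]\qquad\text{whenever $\psi$ involves no variable of $\Gamma_j^+$}\enspace.
\end{equation}
Write $\psi\preceq_k\psi'$ if $\psi'-\psi$ is a nonnegative combination of functions $\bar X_S\prod_{j\in P}X_j$ with $|P|\le k$. For $k\le g$ this implies $\Ex[\psi]\le\Ex[\psi']$. If $0\preceq_k\psi$ and $0\preceq_\ell\psi'$, then $0\preceq_{k+\ell}\psi\psi'$. For an ordered set $A$ we have $1-\bar X_A=\sum_{j\in A}X_j\bar X_{\{i\in A:\,i<j\}}$. Hence, for all sets $A,B$,
\begin{equation}\label{eq:basic}
0\preceq_1 1-\bar X_A,\qquad
0\preceq_0Y_A\preceq_1\prod_{j\in A}(1+\lambda_j),\qquad
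0\preceq_1\bar X_A(1-\bar X_B)\preceq_2\sum_{b\in B}X_b\enspace.
\end{equation}
All comparisons under $\Ex$ below are obtained by multiplying these, and have index at most $t+4$.

\paragraph{The induction.}
We prove by induction on $|S|$ that, for all $v\notin S$,
\begin{equation}\label{eq:claim}
\bigl|\Ex[(\hat X_v-1)Y_S]\bigr|\le\epsilon_0\,\varphi(S)\enspace.
\end{equation}
This says that $|f(S+v)-q_vf(S)|\le\epsilon_0p_vf(S)$, which implies the theorem.

Fix $S$ and $v$. If $j\notin T$ and $T+j\subseteq S$, the inductive hypothesis gives
\[
\varphi(T+j)=\varphi(T)-\lambda_j\Ex[(\hat X_j-1)Y_T]\ge(1-\epsilon_0\lambda_j)\varphi(T)\ge e^{-2\epsilon_0\lambda_j}\varphi(T)\enspace.
\]
By~\eqref{eq:mass} and the choice of $\epsilon_0$,
\begin{equation}\label{eq:free}
\varphi(T)\le e\,\varphi(S)\qquad\text{if $T\subseteq S$ and $S\setminus T$ is covered by $t+2$ out-neighborhoods}\enspace.
\end{equation}

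\paragraph{Paths.}
We consider paths $w=(v_0,\ldots,v_k)$ with $k\le t$, built as follows. Start with $v_0=v$ and $S_0=S$. Given $v_j$ and $S_j$, put
\[
J_j=S_j\cap\Gamma_{v_j},\qquad S_{j+1}=S_j\setminus\Gamma_{v_j}\enspace,
\]
and choose $v_{j+1}$ in $J_j$. The sets $J_j$ are pairwise disjoint and do not contain $v$. Order each of them by Lemma~\ref{lem:order}. For $c\in J_j$, split the elements of $J_j$ that precede $c$ into $B_c=\{b<c:c\leadsto b\}$ and the remainder $A_c$. Define
\[
M_c=\hat X_c\bar X_{A_c}+1-\bar X_{A_c},\qquad M_w=M_{v_1}\cdots M_{v_k},\qquad
\Phi(w)=\Ex[(\hat X_v-1)M_wY_{S_k}]\enspace.
\]
Then $0\preceq_kM_w$. Our task is to bound $\Phi$ on the one-vertex path $(v)$.

\begin{lemma}\label{lem:mean}
For every such path $w$ and every $T\subseteq S_{k+1}$, we have $\Ex[\hat X_vM_wY_T]=\Ex[M_wY_T]=\varphi(T)$.
\end{lemma}

\begin{proof}
For $k=0$ this is~\eqref{eq:avg}. For $k\ge1$, the variable $X_{v_k}$ occurs only in the factor $M_{v_k}$. No variable of $\Gamma_{v_k}$ occurs at all. Indeed, $\Gamma_{v_k}$ misses $T$ by definition, misses the path by the girth assumption, and misses each $A_{v_j}$ because $v_j\leadsto b$ for all $b\in\Gamma_{v_k}$ and $1\le j\le k$. By~\eqref{eq:avg} we may replace $\hat X_{v_k}$ by $1$. This turns $M_{v_k}$ into $1$, and we conclude by induction on $k$.
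\end{proof}

If $k=t$, then $Y_{S_t}\preceq_1(1+K)Y_{S_{t+1}}$. By Lemma~\ref{lem:mean}, both $\Ex[\hat X_vM_wY_{S_t}]$ and $\Ex[M_wY_{S_t}]$ lie between $0$ and $(1+K)\varphi(S_{t+1})$. So~\eqref{eq:free} gives
\begin{equation}\label{eq:end}
|\Phi(w)|\le e(1+K)\,\varphi(S)\qquad\text{when }k=t\enspace.
\end{equation}

\paragraph{One step.}
Let $k<t$. For $c\in J_k$, put $a_c=\lambda_c\prod_{b\in J_k,\,b<c}(1+\lambda_b)$. Grouping the nonempty subsets of $J_k$ by their last element, we see from~\eqref{eq:max} that
\begin{equation}\label{eq:contract}
\sum_{c\in J_k}a_cx_c\le(1-\delta)x_{v_k}\enspace.
\end{equation}
Since $Y_{\{c\}}-1=\lambda_c(1-\hat X_c)$, telescoping gives
\[
Y_{J_k}=1+\sum_{c\in J_k}a_c(1-\hat X_c)\bar X_{A_c}\bar X_{B_c}
=1+\sum_{c\in J_k}a_c\Bigl(1-M_c-(1-\hat X_c)\bar X_{A_c}(1-\bar X_{B_c})\Bigr)\enspace.
\]
Substitute this into $\Phi(w)$, using $Y_{S_k}=Y_{J_k}Y_{S_{k+1}}$. The constant terms contribute nothing, by Lemma~\ref{lem:mean}. Thus
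\begin{equation}\label{eq:step}
\Phi(w)=-\sum_{c\in J_k}a_c\bigl(\Phi(wc)+E_c\bigr),\qquad
E_c=\Ex\bigl[(\hat X_v-1)M_w(1-\hat X_c)\bar X_{A_c}(1-\bar X_{B_c})Y_{S_{k+1}}\bigr]\enspace.
\end{equation}
For $b\in B_c$, let $T_b=S_{k+1}\setminus(\Gamma_b\cup\Gamma_c)$. Expand $(\hat X_v-1)(1-\hat X_c)$ into four terms and bound each using~\eqref{eq:mass} and~\eqref{eq:basic}. This gives
\[
|E_c|\le(1+K)^2\sum_{b\in B_c}\Ex\bigl[(\hat X_v+1)M_w(1+\hat X_c)X_bY_{T_b}\bigr]\enspace.
\]
Both $wb$ and $wc$ are paths of length at most $t$. So, as in Lemma~\ref{lem:mean}, the function $(\hat X_v+1)M_wY_{T_b}$ involves no variable of $\Gamma_b^+\cup\Gamma_c^+$. Also $c\notin\Gamma_b$, since $c\leadsto b$ and the girth is large. Apply~\eqref{eq:avg} at $b$, then at $c$, and then Lemma~\ref{lem:mean}. The summand becomes $4p_b\varphi(T_b)$. Lemma~\ref{lem:order} and~\eqref{eq:free} now give
\begin{equation}\label{eq:error}
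|E_c|\le4e(1+K)^2\eta\,\varphi(S)\enspace.
\end{equation}

\paragraph{Conclusion.}
Let $m_k$ be the maximum of $|\Phi(w)|/x_{v_k}$ over paths of length $k$, or $0$ if there are none. By~\eqref{eq:contract}--\eqref{eq:error} and $x_c\ge1$,
\[
m_k\le(1-\delta)\bigl(m_{k+1}+4e(1+K)^2\eta\,\varphi(S)\bigr)\enspace.
\]
Iterating from~\eqref{eq:end}, we obtain
\[
\bigl|\Ex[(\hat X_v-1)Y_S]\bigr|\le Km_0\le eK\left((1+K)(1-\delta)^t+\frac{4(1+K)^2\eta}{\delta}\right)\varphi(S)\le\frac e3\,\epsilon_0\,\varphi(S)\enspace.
\]
This proves~\eqref{eq:claim}, and with it Theorem~\ref{thm:local}.\qed

\section{Proof of Theorem~\ref{thm:gap}}

Write $q=1-p$ and $\lambda=p/q$. Let $\Q$ be the class of nonnegative rational multiples of functions $S\mapsto\dim\bigcap_{i\in S}V_i$, where the $V_i$ are subspaces of a finite-dimensional complex space. Direct sums and tensor products show that $\Q$ is closed under sums and products. Passing to the quotient by $\bigcap_iV_i$ shows that $f-c\in\Q$ whenever $f\in\Q$ and $c$ is a rational number with $0\le c\le\min f$. One-dimensional spaces give $\one[S\cap W=\emptyset]\in\Q$ for every set $W$. The following is the only non-classical ingredient.

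\begin{lemma}\label{lem:source}
On a ground set $C$ of size $g+1$, the function $q^{\min(|S|,g)}$ belongs to $\Q$.
\end{lemma}

\begin{proof}
We have
\[
q^{\min(|S|,g)}=pq^g\,\one[S=C]+\sum_{W\subseteq C}p^{|W|}q^{g+1-|W|}\,\one[S\cap W=\emptyset]\enspace.
\]
The first term and the terms with $|W|=1$ add up to $pq^g(1+\max(g-|S|,0))$. The function $\max(g-|S|,0)$ is realized by $g+1$ hyperplanes in general position in $\mathbb{C}^g$.
\end{proof}

A \emph{switch} is a finite digraph with a root and two functions $f^+,f^-\in\Q$ on its vertex subsets. Both must be positive, equal $1$ at $\emptyset$, and factorize exactly with parameter $p$. They must also agree on all sets that omit the root. The \emph{gain} of the switch is the value of $f^+/f^-$ on the full vertex set. A single vertex, with $f^\pm(S)=q^{|S|}$, is a switch of gain $1$.

\begin{lemma}\label{lem:switch}
Take $k\ge1$ disjoint copies of a switch of gain $\rho$, a new directed cycle $C$ of length $g$, and a new root $v$ with arcs to the $k$ old roots and to one vertex of $C$. The resulting digraph is a switch of gain $1+\lambda\rho^k$.
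\end{lemma}

\begin{proof}
Let $\Pi^\pm(S)$ be the product, over the $k$ copies, of $f^\pm$ evaluated on the part of $S$ in that copy. Define
\begin{align}
f^-_{\mathrm{new}}(S)&=q^{|S\cap C|}\,\bigl(q\,\Pi^-(S)+p\,\one[v\notin S]\,\Pi^+(S)\bigr)\enspace,\label{eq:minus}\\
f^+_{\mathrm{new}}(S)&=q^{\min(|S\cap(C+v)|,\,g)}\,\bigl(q\,\Pi^-(S)+p\,\Pi^+(S)\bigr)\enspace.\notag
\end{align}
Both are in $\Q$, by Lemma~\ref{lem:source}, and they agree when $v\notin S$. Exact factorization at the old vertices holds term by term. Every vertex of $C+v$ has an out-neighbor in $C$, so the truncation at $g$ plays no role in the identities at these vertices. This settles the vertices of $C$. At $v$ we use in addition that $\Pi^+(S)=\Pi^-(S)$ when $S$ omits the old roots. On the full set, the ratio of the two functions is $(q+p\rho^k)/q$.
\end{proof}

\paragraph{The digraph.}
Let $\gamma=1.02$, and fix an integer $a\ge1$ with $(5/4)^d\gamma^{-a}\le0.98$. Starting from a single vertex, apply Lemma~\ref{lem:switch} $L$ times with $k=d-2$, and then $aL$ times with $k=1$. Let $\rho_s$ be the gain after $s$ steps. It does not depend on $g$.

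For $k=d-2$ we have
\[
\lambda>\frac1{e(k-1)}>\frac{(k-1)^{k-1}}{k^k}=\max_{\rho\ge1}\frac{\rho-1}{\rho^k}\enspace.
\]
So $1+\lambda\rho^k>\rho$ for all $\rho\ge1$, and $\rho_L\to\infty$. Since $\rho_{s+1}\ge\lambda\rho_s^2$ for $s<L$, the growth is doubly exponential in $L$. The final gain is at least $\lambda^{aL}\rho_L$, so we can fix $L$, independently of $g$, for which it is at least $2$.

Take $g$ copies of the final switch, with roots $u_1,\ldots,u_g$. Add an arc from every vertex of the $j$-th copy to $u_{j+1}$, with indices modulo $g$. This is $D$. Its out-degrees are at most $d$. A directed cycle either is one of the cycles added in Lemma~\ref{lem:switch} or visits all $g$ copies, so the girth is $g$.

\begin{proof}[Proof of (i)]
Let $f_j$ be the function $f^-$ of the $j$-th copy, let $z>0$ be its value on the whole copy, and let $U=\{u_1,\ldots,u_g\}$. Define
\[
f(S)=\prod_{j=1}^gf_j(S)-z^g\,\one[U\subseteq S]\enspace.
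\]
Then $f(\emptyset)=1$ and $f([n])=0$. The product factorizes exactly. Every vertex $i$ has an out-neighbor in $U$, so the subtracted term vanishes at $S$ and at $S+i$ whenever $S\cap\Gamma_i^+=\emptyset$. Hence $f$ factorizes exactly.

It remains to show that $f\in\Q$. By~\eqref{eq:minus}, $f_j=A+\one[u_j\notin S]B$ with $A,B\in\Q$. Here $\min A=z$, and $\min B\ge z$ because the gain is at least $2$. So $f_j-z(1+\one[u_j\notin S])\in\Q$. Multiplying out, we find that $\prod_jf_j-z^g2^{|U\setminus S|}\in\Q$. Finally,
\[
2^{|U\setminus S|}-\one[U\subseteq S]=2\sum_{W\subseteq U,\ |W|\text{ odd}}\one[S\cap W=\emptyset]
\]
is in $\Q$, and therefore so is $f$.
\end{proof}

\begin{proof}[Proof of (ii)]
We verify~\eqref{eq:max} with $\delta=0.02$ and $K=\gamma^{aL}$. Give the root created in step $s$ the weight $x=\gamma^{as}$ if $s\le L$, and $x=\gamma^{aL-(s-L)}$ if $s>L$. All other vertices get weight $1$. Note that the $u_j$ have weight $1$. Since $\lambda_j\le1/4$, the left side of~\eqref{eq:max} is at most $((5/4)^{|\Gamma_i|}-1)\max_{j\in\Gamma_i}x_j$.

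For a root created in one of the first $L$ steps, this is at most $(5/4)^d\gamma^{-a}x_i\le0.98\,x_i$. Every other vertex has at most three out-neighbors, each of weight at most $\gamma x_i$, so it is at most $\frac{61}{64}\gamma x_i\le0.98\,x_i$. Neither $\delta$ nor $K$ depends on $g$. Hence, after discarding null events, Theorem~\ref{thm:local} applies once $g$ is large.
\end{proof}

\section{Thresholds for Oriented Lattices}

The oriented square lattice has arcs from each $z\in\mathbb{Z}^2$ to $z+(1,0)$ and $z+(0,1)$. The oriented triangular lattice also has an arc to $z+(1,1)$. Each is acyclic, is an unfolding of its $N\times N$ tori, and is their limit. So Corollary~\ref{cor:exact} applies.

A nonempty heap whose only source is the origin is a \emph{directed animal}, i.e., a finite set reachable from the origin within itself, with a positive multiplicity on each site. Thus $H(\{0\})-1$ is the generating function of directed animals evaluated at $\lambda=p/(1-p)$. For the two lattices these generating functions are known~\cite{Dhar,BM} to be
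\[
\frac12\left(\sqrt{\frac{1+\lambda}{1-3\lambda}}-1\right)\qquad\text{and}\qquad\frac12\left(\frac1{\sqrt{1-4\lambda}}-1\right)\enspace.
\]
As $N\to\infty$, the thresholds for supermodular functions that factorize therefore tend to $1/4$ and $1/5$. The tori have girth $N$, so Theorem~\ref{thm:local} applies as well. As Table~\ref{tab:lattices} shows, for events with these dependency digraphs it goes past both values.

\begin{table}[ht]
\centering
\begin{tabular}{l|ccc}
 & Asymmetric LLL & Supermodular, factorizing & Events, dependency digraph\\
 & (lower bound) & (exact, Corollary~\ref{cor:exact}) & (lower bound, Theorem~\ref{thm:local})\\
\hline
Square & $0.1481$ & $1/4$ & $0.2928$\\
Triangular & $0.1054$ & $1/5$ & $0.2062$\\
\hline
\end{tabular}
\caption{Limiting thresholds on large oriented tori.}\label{tab:lattices}
\end{table}

\end{document}
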